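# Jack characters and weights on maps: a counterexample, and a formula beyond the top degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that La Croix's *measure of non-orientability*, the standard candidate for the statistic in the $b$-conjecture of Goulden and Jackson, gives wrong answers. We then find an explicit nonnegative weight on oriented maps which is correct one step below the top degree. It gives a closed formula for the sub-top-degree part of the Jack character $\mathrm{Ch}_n$. It also gives the two leading coefficients in the $b$-conjecture, in every genus, when one of the partitions is a hook.

## 1 We look for a weight on maps because...

Let $J_\lambda(p)$ be the Jack polynomial with parameter $\alpha=A^2$, written in the power sums $p=(p_1,p_2,\dots)$ and normalized so that $p_1^{|\lambda|}$ has coefficient $1$. Let $j_\lambda$ be its squared norm. We put $b=\alpha-1$ and $\gamma=-A+A^{-1}$. Standard facts come from [11, VI.10], in particular the Cauchy identity
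$$\sum_\lambda \frac{J_\lambda(p)J_\lambda(q)}{j_\lambda}=\exp\sum_{k\ge1}\frac{p_kq_k}{\alpha k}.\tag{1.1}$$

A *map* is a connected bicolored graph cellularly embedded in a closed surface and rooted at one side of one edge. It is *oriented* if the surface is orientable; the root then fixes the orientation. For a map $M$ with $n$ edges, $V_\bullet$ black vertices and $V_\circ$ white vertices we write $V=V_\bullet+V_\circ$ and
$$d(M)=n+1-V.$$

### 1.1 ...it should compute Jack characters.

*Jack characters* are defined by
$$J_\lambda(p_1+1,p_2,p_3,\dots)=\sum_\pi A^{|\pi|-\ell(\pi)}\,\mathrm{Ch}_\pi(\lambda)\,\frac{p_\pi}{z_\pi}.\tag{1.2}$$

Let $N_M(\lambda)$ count the ways of sending the black vertices of $M$ to rows and the white vertices to columns so that every edge lands on a box of $\lambda$. Put
$$\mathfrak N_M=A^{V_\circ}(-A)^{-V_\bullet}N_M.$$
On the diagram which has $-AP_i$ rows of length $Q_i/A$ for $i=1,\dots,l$, the function $\mathfrak N_M$ is a homogeneous polynomial of degree $V$ in $P,Q$, with coefficients independent of $A$. The character $\mathrm{Ch}_n$ is a polynomial in $\gamma,P,Q$ of total degree $n+1$. For such functions *degree* will mean this total degree.

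Dołęga, Féray and Śniady [7] conjectured that $-\mathrm{Ch}_n$ is a sum of functions $\mathfrak N_M$ with weights in $\mathbb Q_{\ge0}[\gamma]$. In the top degree this is the theorem of [4, 13]:
$$\mathrm{Ch}_n^{\rm top}=-\sum_M\gamma^{d(M)}\,\mathfrak N_M,\tag{1.3}$$
summed over oriented maps with $n$ edges. Czyżewska-Jankowska and Śniady end [4] by asking for the next term.

Ben Dali and Dołęga [1] have since found a positive formula in all degrees. Their weight depends on the order of the rows to which the black vertices are sent, so their formula is not a combination of the functions $\mathfrak N_M$.

We shall use one more known result. Define cumulants $K_\pi$ by
$$\log\sum_\pi \mathrm{Ch}_\pi\,\frac{p_\pi}{z_\pi}=\sum_{\pi\ne\emptyset} K_\pi\,\frac{p_\pi}{z_\pi},$$
so that $K_{(n)}=\mathrm{Ch}_n$. Śniady's approximate factorization theorem [13] gives:

**(F1)** $K_\pi$ is a polynomial in $\gamma,P,Q$ of degree at most $|\pi|+2-\ell(\pi)$.

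### 1.2 ...it should compute their structure constants.

Goulden and Jackson [9] defined coefficients $h_{\mu,\nu,\pi}$ by
$$\Phi(p,q,r)=\sum_\lambda\frac{J_\lambda(p)J_\lambda(q)J_\lambda(r)}{j_\lambda},\qquad \alpha\log\Phi=\sum_{n\ge1}\frac1n\sum_{\mu,\nu,\pi\vdash n}h_{\mu,\nu,\pi}(b)\,p_\mu q_\nu r_\pi .$$
A map has *type* $(\mu,\nu,\pi)$ if these partitions list the degrees of its black vertices, the degrees of its white vertices and the half-degrees of its faces. The following is known.

**(F2)** $h_{\mu,\nu,\pi}(0)$ counts the oriented maps of type $(\mu,\nu,\pi)$, and $h_{\mu,\nu,\pi}(1)$ counts all maps of this type [9].

**(F3)** $h_{\mu,\nu,\pi}$ is a polynomial in $b$ whose degree is at most the Euler genus $g=n+2-\ell(\mu)-\ell(\nu)-\ell(\pi)$ [6, Theorem 1.2].

The *$b$-conjecture* asks for a statistic $\eta$ with nonnegative integer values, vanishing exactly on oriented maps, such that
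$$h_{\mu,\nu,\pi}(b)=\sum_{M\text{ of type }(\mu,\nu,\pi)}b^{\eta(M)}.\tag{1.4}$$
Mozgovoy [12] has proved that the coefficients are integers. Their positivity is open.

The case of a hook $\pi=(k,1^{n-k})$ describes the operator of multiplication by $\mathrm{Ch}_k$. For hooks, Thibon [14] obtains positivity when $g\le4$ and notes that the coefficient of $b^g$ is nonnegative. He leaves the sign of the coefficient of $b^{g-1}$ open already for $g=5$.

### 1.3 ...a natural candidate is available.

La Croix [10] defined a *measure of non-orientability* by erasing the edges of a map one at a time. It has been the standard candidate for (1.4); see [2, 5]. Dołęga [5] confirmed it for the leading coefficient in the one-face case. Chapuy and Dołęga [3] proved that a statistic of the same kind satisfies (1.4) after summation over one of the three partitions with its length fixed.

This note has two results.

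* **The candidate is wrong** (Theorem 2.3). It fails for infinitely many types, the first of ours having nine edges.
* **One step below the top degree there is a correct, explicit and nonnegative weight** (Theorem 4.1). It answers the question from [4], and it settles the coefficient of $b^{g-1}$ for hooks in every genus.

We neither prove nor disprove the $b$-conjecture itself.

## 2 Flat maps and the fall of the candidate

### 2.1 Erasing edges

We view maps as ribbon graphs. The Euler genus of a ribbon graph is the sum of the Euler genera of its components. It does not change when a bridge is erased, and it is positive for a non-orientable ribbon graph. Erasing an edge lowers it by $0$, $1$ or $2$. The edge is called *twisted* in the second case and a *handle* in the third.

*Definition* 2.1. Choose a linear order on the edges of each map, and erase the edges in this order. A *deletion statistic* is a function $\eta$ which vanishes on oriented maps and is obtained by adding $1$ for each twisted edge, $0$ or $1$ for each handle, and $0$ for every other edge. The type of an edge is taken at the moment when it is erased.

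The statistics of [2, 5, 10] and the monomial weights of [3] are of this form. In all of them the erasing starts at the root, and in a bridgeless map the first two erased edges have a common vertex.

### 2.2 Maps made of hexagons

The classification below belongs to the classical theory of tilings of the torus and the Klein bottle, cf. [15]. We include a proof because we need the exact rooted count. Let $\sigma(k)$ be the sum of the divisors of $k$.

**Lemma 2.2.** *For $\tau=(3^k)$ we have $h_{\tau,\tau,\tau}(b)=\sigma(k)\,(1+b+2b^2)$.*

*Proof.* Make each face of a map of type $(\tau,\tau,\tau)$ a regular hexagon. Three hexagons meet at each vertex, so the surface is flat. Its universal cover is the bicolored hexagonal tiling of the plane.

The color-preserving symmetry group of this tiling is $\Lambda\rtimes S_3$, where $\Lambda$ is the translation lattice. It acts simply transitively on the sides of edges. Hence rooted maps of our type correspond bijectively to the subgroups $H$ of index $6k$ which act freely on the plane. Such a subgroup contains no nontrivial rotation.

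In the oriented case $H$ is therefore a sublattice of index $k$ in $\Lambda$. There are $\sigma(k)$ of these.

In the non-oriented case all orientation-reversing elements of $H$ have the same linear part, one of three conjugate reflections. Choose affine coordinates in which this reflection is $(x,y)\mapsto(x,-y)$ and the centers of the hexagons are the integer points with $x\equiv y \pmod 2$. The tiling then consists of:

* horizontal edges, whose midpoints are the remaining integer points;
* one vertical zigzag in each strip $j<x<j+1$, with one vertex at each integer height.

The shift of the coordinate $x$ is a homomorphism $H\to\mathbb Z$. Its kernel consists of vertical translations, because $H$ contains no reflection. An element mapped to the positive generator of its image reverses the orientation, because otherwise $H$ would consist of translations. So $H$ is generated by
$$(x,y)\mapsto(x+k_1,\;c-y),\qquad (x,y)\mapsto(x,\;y+2k_2),\tag{2.1}$$
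where $k_1k_2=k$ and $c\equiv k_1\pmod 2$. The subgroup determines $k_1$, $k_2$ and $c$ modulo $2k_2$. Conversely, every group (2.1) acts freely. There are $k_2$ choices of $c$, which gives $3\sigma(k)$ non-oriented maps in total.

By (F2) and (F3), $h=h_{\tau,\tau,\tau}$ has degree at most $2$, with $h(0)=\sigma(k)$ and $h(1)=4\sigma(k)$. A third condition comes from the duality
$$[p_\pi]J^{(\alpha)}_\lambda=(-\alpha)^{|\pi|-\ell(\pi)}[p_\pi]J^{(1/\alpha)}_{\lambda'},\qquad j^{(\alpha)}_\lambda=\alpha^{2|\lambda|}j^{(1/\alpha)}_{\lambda'}.$$
It gives $h(\alpha-1)=\alpha^2h(\alpha^{-1}-1)$, which says that $[b^0]h=[b^1]h$. These three conditions determine $h$. □

### 2.3 Too few handles

**Theorem 2.3.** *Let $k\ge3$ be a prime and let $\tau=(3^k)$. Let $\eta$ be a deletion statistic such that, in every map of type $(\tau,\tau,\tau)$, two of the first $k$ erased edges have a common vertex. Then at most $3$ maps of this type have $\eta=1$, whereas*
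$$[b^1]\,h_{\tau,\tau,\tau}=k+1.$$
*In particular, neither La Croix's measure of non-orientability nor that of Chapuy and Dołęga satisfies (1.4), whatever rule is used for the handles.*

*Proof.* The coefficient is given by Lemma 2.2. Oriented maps have $\eta=0$, and only three non-oriented maps have $(k_1,k_2)=(k,1)$. It remains to show that $\eta(M)=2$ when $(k_1,k_2)=(1,k)$.

*The shape of $M$.* The zigzag in the strip $0<x<1$ projects onto a Hamiltonian cycle $Z$ of $M$. We label its vertices by their heights $y\in\mathbb Z/2k$. The horizontal edges project onto $k$ pairwise disjoint *rungs*, which join $y$ with $c-y$. A cycle of $M$ is one-sided if and only if it contains an odd number of rungs, because an element of $H$ reverses the orientation exactly when it shifts $x$ by an odd number.

Since $c$ is odd, the reflection $y\mapsto c-y$ of $Z$ preserves exactly two edges. We call them *caps*. Each cap forms a one-sided cycle with the rung which has the same endpoints.

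*After an edge $f$ of $Z$ has been erased, no handle can occur.* There are two cases.

Suppose that $f$ is not a cap. Then its mirror image is a bridge of $M-f$. Each side of this bridge contains a cap together with its rung, so each side has positive Euler genus. The total is at most $2$, so both sides have Euler genus $1$. In a ribbon subgraph of $M-f$, erasing an edge affects the genus of at most one side. It therefore lowers the genus by at most $1$.

Suppose that $f$ is a cap. Every edge of $Z$ is one of the two right sides of a hexagon centered on the line $x=0$. By (2.1), the two left sides of this hexagon project onto the mirror images of its right sides. So both sides of $f$ lie on the same face. Erasing $f$ neither disconnects $M$ nor lowers the number of faces. Hence $M-f$ has Euler genus at most $1$, and none of its ribbon subgraphs has a handle.

*Conclusion.* Suppose that a handle $e$ is erased from a ribbon subgraph $M'$. Then $M'$ has Euler genus $2$, and by the previous step it contains $Z$. The ribbon graph $M'-e$ has Euler genus $0$, so it has no one-sided cycle. It contains a spanning path of $Z$, so it contains no rung. Since $M'\neq Z$, the edge $e$ is the only rung of $M'$.

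Thus the first $k$ erased edges are exactly the rungs. They are pairwise disjoint, contrary to the assumption. So no handle occurs, exactly two edges are twisted, and $\eta(M)=2$. □

Averaging over a uniformly random order, in the spirit of [7], does not help. The rungs come first with probability $\binom{3k}{k}^{-1}$. The expected number of maps with $\eta=1$ is therefore at most $3+3k\binom{3k}{k}^{-1}<k+1$.

## 3 Towards the right weight: Jack polynomials from a light cone

### 3.1 Random circuits

Our weight uses no order on the edges. Call a set of edges of $M$ *even* if it meets every vertex an even number of times. There are $2^{d(M)}$ even sets.

Choose one uniformly at random. Then, independently at each vertex, split the chosen edges into pairs uniformly at random. This decomposes the even set into closed trails. Let $C$ be their number, and write $\langle\,\cdot\,\rangle_M$ for the expected value.

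*Definition* 3.1. The *entanglement* of $M$ is
$$\operatorname{ent}(M)=d(M)-2\langle C\rangle_M .$$
We also put
$$W_1(M)=1,\qquad W_2(M)=\big\langle(1+2/\alpha)^C\big\rangle_M.$$
These quantities depend only on the underlying graph.

**Lemma 3.2.** *We have $\operatorname{ent}(M)\ge0$, with equality if $d(M)\le1$.*

*Proof.* Fix a spanning tree. Each subset of the $d(M)$ remaining edges extends to exactly one even set by adding edges of the tree. A random even set therefore contains $d(M)/2$ non-tree edges on average. Each closed trail contains at least one of them, so $\langle C\rangle_M\le d(M)/2$. If $d(M)\le1$, each closed trail contains exactly one. □

### 3.2 A Wick formula

Let $\kappa=1/\alpha$ and $m\in\{1,2\}$. We use a Euclidean space $\mathcal V$ whose elements have $m$ "eigenvalues".

* For $m=1$ let $\mathcal V=\mathbb R$, with $(x,y)=xy$ and $\mathbf 1=1$. The eigenvalue of $x$ is $x$.
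* For $m=2$ assume that $N=1+2\kappa$ is an integer greater than $1$. Let $\mathcal V=\mathbb R\oplus\mathbb R^N$, with $(x,y)=2(x_0y_0+\mathbf x\cdot\mathbf y)$ and $\mathbf 1=(1,\mathbf 0)$. The eigenvalues of $x=(x_0,\mathbf x)$ are $x_0\pm|\mathbf x|$.

The second space is the Jordan algebra of the Lorentz cone, whose link with Jack polynomials in two variables is classical [8]. We need none of that theory.

Write $\det x$ for the product of the eigenvalues and $\operatorname{tr}x^k$ for the sum of their $k$-th powers. Then
$$\operatorname{tr}x=(x,\mathbf 1),\qquad -\log\det(\mathbf 1-x)=\sum_{k\ge1}\frac{\operatorname{tr}x^k}{k}.$$
Define a linear functional $\mathbb E$ on polynomials in $\xi_1,\xi_2,\ldots\in\mathcal V$ by
$$\mathbb E\,\exp\sum_i(\xi_i,y_i)=\prod_i\det(\mathbf 1-y_i)^{-\kappa}.\tag{3.1}$$
We apply it to formal series coefficientwise.

For $m=2$ the wave operator $\Box=\partial_0^2-\partial_1^2-\dots-\partial_N^2$ satisfies
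$$\Box\,{\det}^s=2s(2s+N-1)\,{\det}^{s-1}.$$
This vanishes for $s=-\kappa$. Applying $\Box$ in the variable $y_i$ to (3.1), we obtain:

**(L)** For $m=2$ the functional $\mathbb E$ vanishes on the ideal generated by the polynomials $\det\xi_i$.

In other words, the vectors $\xi_i$ lie on the light cone.

**Lemma 3.4.** *For formal variables $a_{ij}$ and a scalar $s$,*
$$\log\mathbb E\prod_j\det\Big(\mathbf 1-\sum_ia_{ij}\xi_i\Big)^{-s}
=m\sum_{n\ge1}\frac1n\sum_M W_m(M)\,\kappa^{V_\bullet}s^{V_\circ}\sum_f\prod_{vv'}a_{f(v)f(v')}.$$
*Here $M$ runs over oriented maps with $n$ edges. The function $f$ gives an index $i$ to each black vertex and an index $j$ to each white vertex. The product runs over the edges, with $v$ black and $v'$ white.*

*Proof.* By Taylor's formula and (3.1), the expectation equals
$$\exp\Big(\sum_{i,j}a_{ij}\,(\partial_{y_i},\partial_{x_j})\Big)\;\exp\sum_{k\ge1}\frac1k\Big(\kappa\sum_i\operatorname{tr}y_i^k+s\sum_j\operatorname{tr}x_j^k\Big)\;\Big|_{x=y=0}.$$
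Take the term of order $n$ in the first exponential, with its factor $1/n!$, and regard its $n$ factors as labeled edges. Differentiating the second exponential groups these edges into black vertices and into white vertices.

A vertex of degree $k$ contributes $\kappa\,(k-1)!\,T_k$ or $s\,(k-1)!\,T_k$. Here $T_k$ is the symmetric $k$-linear form with $T_k(x,\dots,x)=\operatorname{tr}x^k$. The factor $(k-1)!$ counts the cyclic orders at the vertex, so we obtain a sum over pairs of permutations of the edges. The logarithm keeps the transitive pairs, and each rooted oriented map comes from $(n-1)!$ of them.

It remains to contract the forms $T_k$ along the edges. For $m=1$ the result is $1$. For $m=2$,
$$T_k(x^1,\dots,x^k)=2\sum_{\substack{S\subseteq\{1,\dots,k\}\\|S|\text{ even}}}\;\prod_{l\notin S}x_0^l\;\cdot\operatorname*{average}_{\text{pairings of }S}\;\prod_{\text{pairs }\{l,l'\}}\mathbf x^l\cdot\mathbf x^{l'}.$$
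Each edge carries one half of the standard contraction in $\mathbb R^{1+N}$. The edges which carry the component $\mathbb R^N$ form an even set, and each closed trail gives a factor $N$. The result is
$$2^{V}\,2^{-n}\,2^{d(M)}\,\langle N^C\rangle_M=2\,W_2(M).\qquad\square$$

### 3.3 Two exact formulas

A *length function* $L$ on a map assigns a positive integer to each edge. Summing the lengths around each black vertex gives a partition $\mu(M,L)$. Summing them around each white vertex gives a partition $\nu(M,L)$.

**Proposition 3.5.** *Let $m\in\{1,2\}$ and $r_k=\delta_{k,1}+mt^k$. For every $\alpha>0$,*
$$\log J_\lambda(r)=m\sum_{n\ge1}\frac{(-\alpha t)^n}{n}\sum_{M}W_m(M)\,\alpha^{-V_\bullet}(-1)^{V_\circ}N_M(\lambda),\tag{3.2}$$
$$\alpha\log\Phi(p,q,r)=\sum_{k\ge1}\frac{p_kq_k}{k}+m\sum_{k\ge1}\frac{t^k}{k}\sum_{M,L}\alpha^{d(M)}\,W_m(M)\,p_{\mu(M,L)}\,q_{\nu(M,L)}.\tag{3.3}$$
*The sums run over oriented maps with $n$ edges and with $k$ edges, respectively.*

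The proof follows Macdonald's principle that a self-adjoint triangular operator is diagonal in the Jack basis.

*Proof.* All coefficients on both sides are rational functions of $\alpha$. We may therefore assume that $2\kappa$ is a positive integer. Put $w=\alpha t$. For two alphabets $u,v$ define
$$\chi(z)=\prod_i(1-u_iz)\cdot\det\Big(\mathbf 1-w\sum_i\frac{u_iz}{1-u_iz}\,\xi_i\Big),\qquad \mathcal K(u,v)=\mathbb E\prod_j\chi(v_j)^{-\kappa}.$$

*Step 1: the kernel is symmetric.* Apply Lemma 3.4 with $s=\kappa$ and $a_{ij}=w\sum_{l\ge1}(u_iv_j)^l$. It shows that $\alpha\log\mathcal K$ is the right-hand side of (3.3), where $p$ and $q$ are the power sums of $u$ and $v$. Exchanging the two colors gives
$$\mathcal K(u,v)=\mathcal K(v,u).$$

*Step 2: the kernel is triangular.* We write $\equiv$ for congruence modulo the ideal in (L); for $m=1$ it means equality. Put $u_I=\prod_{i\in I}u_i$ and $\xi_I=\sum_{i\in I}\xi_i$.

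Modulo this ideal, $\det(\mathbf 1+w\sum_i s_i\xi_i)$ has degree at most one in each $s_i$. It is thus determined by its values for $s_i\in\{0,1\}$:
$$\det\Big(\mathbf 1+w\sum_is_i\xi_i\Big)\equiv\sum_I\det(\mathbf 1+w\xi_I)\prod_{i\in I}s_i\prod_{i\notin I}(1-s_i).$$
The substitution $s_i=-u_iz/(1-u_iz)$ gives
$$\chi(z)\equiv\sum_k(-z)^k\varphi(e_k),\qquad\text{where}\quad \varphi(e_k)=\sum_{|I|=k}u_I\det(\mathbf 1+w\xi_I).$$
Extend $\varphi$ from the elementary symmetric functions $e_k$ to a ring homomorphism. Then $\mathcal Df=\mathbb E\,\varphi(f)$ defines a degree-preserving operator on symmetric functions. By (L) and the Cauchy identity (1.1),
$$\mathcal K(u,v)=\sum_\lambda\frac{(\mathcal DJ_\lambda)(u)\,J_\lambda(v)}{j_\lambda}.\tag{3.4}$$

Every monomial in $u$ which occurs in $\varphi(e_{\lambda'})$ also occurs in $e_{\lambda'}(u)$. The monomial $u^\lambda$ arises only by choosing $I=\{1,\dots,\lambda_j'\}$ in the $j$-th factor, for each $j$. Hence $\mathcal De_{\lambda'}$ equals $F_\lambda m_\lambda$ plus monomial symmetric functions which are lower in the dominance order, where
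$$F_\lambda=\mathbb E\prod_j\det\big(\mathbf 1+w(\xi_1+\dots+\xi_{\lambda_j'})\big).\tag{3.5}$$
The bases $(e_{\lambda'})$ and $(J_\lambda)$ are both triangular with respect to $(m_\lambda)$. So $\mathcal DJ_\lambda$ equals $F_\lambda J_\lambda$ plus lower Jack polynomials. By Step 1 and (3.4) these lower terms vanish:
$$\mathcal K(u,v)=\sum_\lambda F_\lambda\,\frac{J_\lambda(u)J_\lambda(v)}{j_\lambda}.\tag{3.6}$$

*Step 3: the eigenvalues.* Specialize the power sums of $v$ to $(1,0,0,\dots)$. Each $J_\lambda(v)$ becomes $1$. Since $\varphi(e_1)\equiv\sum_iu_i\big(1+w(\xi_i,\mathbf 1)\big)$, formula (3.1) shows that the kernel becomes
$$\mathbb E\,e^{\kappa\varphi(e_1)}=e^{\kappa p_1}\prod_i(1-tu_i)^{-m\kappa}=\exp\sum_k\frac{p_kr_k}{\alpha k}.$$
Comparing (3.6) with (1.1), we get $F_\lambda=J_\lambda(r)$.

Thus $\mathcal K=\Phi(p,q,r)$, and Step 1 gives (3.3). Formula (3.2) is Lemma 3.4 applied to (3.5), with $s=-1$, with $a_{ij}=-w$ for $j\le\lambda_i$, and with $a_{ij}=0$ otherwise. □

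## 4 The main formula: one step below the top degree

**Theorem 4.1.**

(a) *For every $n\ge1$,*
$$\mathrm{Ch}_n=-\sum_M\Big(\gamma^{d(M)}+\operatorname{ent}(M)\,\gamma^{d(M)-2}\Big)\,\mathfrak N_M+\big(\text{terms of degree at most }n-3\big),$$
*where $M$ runs over oriented maps with $n$ edges and any number of faces.*

(b) *Let $\mu,\nu\vdash n$ and $2\le k\le n$. Let $g=k+1-\ell(\mu)-\ell(\nu)$ be the Euler genus of the type $(\mu,\nu,(k,1^{n-k}))$. Then*
$$h_{\mu,\nu,(k,1^{n-k})}(b)=\frac nk\sum_{M,L}\Big(b^{g}+\operatorname{ent}(M)\,b^{g-1}\Big)+\big(\text{terms of degree at most }g-2\text{ in }b\big),$$
*where $M$ runs over oriented maps with $k$ edges, and $L$ over length functions with $\mu(M,L)=\mu$ and $\nu(M,L)=\nu$.*

*All the weights $\operatorname{ent}(M)$ are nonnegative.*

By Lemma 3.2, no negative power of $\gamma$ or $b$ occurs in these sums. In both parts the idea is to take twice the identity for $m=1$ and subtract the identity for $m=2$. This cancels the partitions with two parts, and those with more parts have too small a degree to matter.

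*Proof.* We shall use the expansion
$$2W_1(M)-W_2(M)=1-2\langle C\rangle_M\,\alpha^{-1}+O(\alpha^{-2})\qquad(\alpha\to\infty).\tag{4.1}$$

(a) By (1.2),
$$\log J_\lambda(r)=\sum_{\pi\neq\emptyset} A^{|\pi|-\ell(\pi)}\,m^{\ell(\pi)}\,t^{|\pi|}\,\frac{K_\pi(\lambda)}{z_\pi}.$$
Compare the coefficients of $t^n$ with (3.2) and multiply by $n/(mA^{n-1})$. This gives
$$n\sum_{\pi\vdash n}\Big(\frac mA\Big)^{\ell(\pi)-1}\frac{K_\pi}{z_\pi}=-\sum_M(-A)^{d(M)}\,W_m(M)\,\mathfrak N_M.\tag{4.2}$$
It holds for all Young diagrams and all $A>0$. It is therefore an identity of polynomials in $P,Q,A^{\pm1}$.

Take the homogeneous component of degree $n+1-d$ in $P,Q$. On the right this selects the maps with $d(M)=d$. On the left, by (F1), the corresponding component of $K_\pi$ has degree at most $d-\ell(\pi)+1$ in $\gamma$. So the term indexed by $\pi$ is $O(A^{d-2\ell(\pi)+2})$ as $A\to\infty$.

Now subtract (4.2) for $m=2$ from twice (4.2) for $m=1$. The term $\pi=(n)$ gives $\mathrm{Ch}_n$. The terms with two parts cancel, and all others are $O(A^{d-4})$. By (4.1), our component of $\mathrm{Ch}_n$ equals
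$$-\sum_{M:\,d(M)=d}(-A)^d\big(1-2\langle C\rangle_M\,A^{-2}\big)\,\mathfrak N_M+O(A^{d-4}).$$
Since $\gamma=-A(1-A^{-2})$, we have
$$(-A)^d\big(1-2\langle C\rangle_M\,A^{-2}\big)=\gamma^d+\operatorname{ent}(M)\,\gamma^{d-2}+O(A^{d-4}).$$
The remainder in our component is a polynomial in $\gamma$ which is $O(A^{d-4})$, so its degree in $\gamma$ is at most $d-4$. Its total degree is at most $(n+1-d)+(d-4)=n-3$.

(b) Take the coefficient of $t^kp_\mu q_\nu$ in (3.3) and multiply by $n/m$. Every contributing map has $d(M)=g$. Writing $\mathrm{fix}(\rho)$ for the number of parts of $\rho$ equal to $1$, we get
$$\sum_{\rho\vdash k}m^{\ell(\rho)-1}\binom{n-k+\mathrm{fix}(\rho)}{n-k}\,h_{\mu,\nu,\rho\cup1^{n-k}}(b)=\frac nk\sum_{M,L}\alpha^g\,W_m(M).$$
By (F3), the term indexed by $\rho$ has degree at most $g-\ell(\rho)+1$ in $b$.

Form the same combination of the cases $m=1$ and $m=2$. The left-hand side becomes $h_{\mu,\nu,(k,1^{n-k})}+O(b^{g-2})$. By (4.1), each summand on the right becomes
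$$\alpha^g-2\langle C\rangle_M\,\alpha^{g-1}+O(\alpha^{g-2})=b^g+\operatorname{ent}(M)\,b^{g-1}+O(b^{g-2}).$$
This proves (b). Nonnegativity is Lemma 3.2. □

*Example* 4.2. Take two vertices joined by three edges. There are two oriented maps with this graph, and $d=2$. Three of the four even sets consist of one closed trail and the fourth is empty, so $\operatorname{ent}=2-2\cdot\frac34=\frac12$.

Part (a) gives this graph the total weight $2\gamma^2+1$, in agreement with the expansion of $\mathrm{Ch}_3$ in [4, (1.5)]. Part (b) gives the leading terms $2b^2+b$ of $h_{(3),(3),(3)}$, in agreement with Lemma 2.2.

## 5 Outlook: what about the lower degrees?

The next term would follow from a version of Proposition 3.5 with $m=3$. However, simple Euclidean Jordan algebras of rank three exist only for $\alpha\in\{2,1,\frac12,\frac14\}$ [8]. The interpolation in $\alpha$ is then unavailable, and our method stops here.

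In Euler genus $2$, the end of the proof of Lemma 2.2 applies to every type. It gives
$$h_{\mu,\nu,\pi}=T\,(1+b)+(K-T)\,b^2,$$
where $T$ and $K$ count the maps of this type on the torus and on the Klein bottle. In this genus the $b$-conjecture is thus the inequality $K\ge T$. We do not know how to prove it in general. Theorem 2.3 shows that the known ways of erasing edges do not single out $T$ of the $K$ maps on the Klein bottle.
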